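\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\eGH}{\xrightarrow{eGH}}
\newcommand{\fg}{\mathfrak g}

\title[Limits of simply connected spaces]{A short proof of Wang's theorem on limits of simply connected spaces with discrete cocompact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_i,p_i,G_i)\eGH(X,p,G)$, where the $X_i$ are simply connected proper geodesic spaces and the $G_i$ are discrete groups of isometries with $\diam(X_i/G_i)\le D$. Suppose that $X$ is semi-locally simply connected and $G$ is a Lie group. J.~Wang proved that the identity component $G_0$ is nilpotent, that the quotient of $X$ by the maximal torus $T^k\subseteq G_0$ is simply connected, and that loops in $T^k$-orbits normally generate $\pi_1(X,p)$.

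We give a short proof that relies only on textbook facts. In particular, it does not use the structure theorem for approximate groups. It also shows that one orbit suffices: the orbit map at $p$ induces a surjection $\pi_1(T^k)\to\pi_1(X,p)$, so $\pi_1(X,p)$ is abelian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X_i,p_i)$ be simply connected proper geodesic spaces, with closed groups of isometries $G_i$, that converge in the equivariant Gromov--Hausdorff sense:
\[
(X_i,p_i,G_i)\eGH(X,p,G).
\]
We are interested in $\pi_1(X,p)$ when $X$ is semi-locally simply connected and $G$ is a Lie group. Both conditions hold for limits of complete $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$, by \cite{WangSLSC} and \cite{CN}.

A compact limit $X$ is simply connected \cite{SW}. A non-compact one need not be: rescaled Berger spheres converge to $\mathbb R^2\times S^1$. Zamora \cite{Zamora} showed that $X$ is simply connected if the $G_i$ are discrete and $\diam(X_i/G_i)\to0$, and conjectured that a uniform bound on these diameters is enough. Towards this conjecture, Wang obtained the following result.

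\begin{mainthm}[Wang \cite{Wang}]
Let $(X_i,p_i,G_i)\eGH(X,p,G)$, where each $X_i$ is a simply connected proper geodesic space and each $G_i\subseteq\Iso(X_i)$ is discrete, with $\diam(X_i/G_i)\le D$. If $X$ is proper and semi-locally simply connected and $G$ is a Lie group, then:
\begin{enumerate}
\item the identity component $G_0$ is nilpotent;
\item $X/T^k$ is simply connected, where $T^k$ is the maximal torus of $G_0$;
\item $\pi_1(X,p)$ is generated by loops $\alpha\cdot\beta\cdot\alpha^{-1}$, where $\alpha$ is a path from $p$ to a point $y$ and $\beta$ is a loop at $y$ inside $T^k\cdot y$.
\end{enumerate}
\end{mainthm}

The proof in \cite{Wang} extends a theorem of Fukaya and Yamaguchi to construct normal subgroups $G_i'\to G_0$ with $G_i/G_i'\cong G/G_0$. It then builds global approximations $X_i/G_i'\to X/G_0$, shows that $X/G_0$ and $X/T^k$ are simply connected, and finally computes the kernel of $\pi_1(X)\to\pi_1(X/T^k)$. Part~(1), which for compact groups goes back to Turing \cite{Turing}, is deduced as in \cite{SZ} from the Breuillard--Green--Tao structure theorem for approximate groups \cite{BGT}. The recent generalization of part~(1) in \cite{Zamora26} also relies on \cite{BGT}.

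We derive the Main Theorem from two independent statements, each proved directly. The first does not need discreteness.

\begin{theorem}\label{thm:orbit}
Let $(X_i,p_i,G_i)\eGH(X,p,G)$, where the $X_i$ are simply connected proper geodesic spaces and the $G_i$ are closed, with $\diam(X_i/G_i)\le D$. If $X$ is semi-locally simply connected and $G$ is a Lie group, then the orbit map $g\mapsto gp$ induces a surjection $\pi_1(G_0,e)\to\pi_1(X,p)$.
\end{theorem}

The second is the Margulis-type lemma of \cite{Wang}.

\begin{theorem}\label{thm:nil}
Let $(X_i,p_i,G_i)\eGH(X,p,G)$, where the $X_i$ are proper geodesic spaces. If the $G_i$ are discrete and $G$ is a Lie group, then $G_0$ is nilpotent.
\end{theorem}

Together they show that, in the Main Theorem, $\pi_1(X,p)$ is a quotient of $\pi_1(T^k)=\mathbb Z^k$. This is stronger than~(3), although it does not settle Zamora's conjecture.

Section~2 fixes notation and states the classical facts that we use. In Section~3 we prove Theorem~\ref{thm:orbit} by lifting a single cocycle to the universal cover of $X$. The underlying edge-path argument is the classical one behind Macbeath's presentation theorem \cite{Macbeath}; compare also \cite{FY}. Loops are transferred from $X$ to $X_i$ by chains of points, as in \cite{SW}.

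In Section~4 we prove Theorem~\ref{thm:nil}. We attach velocities in the Lie algebra of $G$ to sequences in the $G_i$, and show that velocities add under multiplication. This is a form of the lemmas of Gleason \cite{Gleason} and Yamabe \cite{Yamabe}, and it is modeled on their treatment for a single group in \cite{Hirschfeld,DG}. The idea of applying Gleason's averaging to finite sets, and then taking commutators with a slowest element in the manner of Bieberbach, comes from \cite[Sections 8 and 9]{BGT}. The saving here is that we choose the slowest element only among those moving near the image of $(\Ad(g)-I)^{\dim G}$. Engel's theorem then replaces the induction through quotients of local groups, and small subgroups never have to be factored out.

Section~5 deduces the Main Theorem.

\section{Preliminaries}

\subsection{Equivariant Gromov--Hausdorff convergence}

The spaces $X_i$ and $X$ are always proper and geodesic. Isometry groups carry the compact-open topology, and $G_i$ and $G$ are closed subgroups. We write $B_r(p)$ for the closed ball and $G(p,r)$ for the compact set $\{g\in G: gp\in B_r(p)\}$.

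By definition \cite{FY}, the convergence provides numbers $\epsilon_i\to0$ and maps
\begin{gather*}
f_i\colon B_{1/\epsilon_i}(p_i)\to X,\qquad
\phi_i\colon G_i(p_i,1/\epsilon_i)\to G,\\
\psi_i\colon G(p,1/\epsilon_i)\to G_i(p_i,1/\epsilon_i).
\end{gather*}
The map $f_i$ sends $p_i$ to $p$ and changes distances by at most $\epsilon_i$, and every point of $B_{1/\epsilon_i}(p)$ is within $\epsilon_i$ of its image. Whenever the terms are defined,
\begin{equation}\label{eq:equiv}
d\big(\phi_i(g)f_i(x),f_i(gx)\big)\le\epsilon_i,\qquad
d\big(hf_i(x),f_i(\psi_i(h)x)\big)\le\epsilon_i .
\end{equation}
We may take $\phi_i(e)=e$. Three properties follow.
\begin{enumerate}
\item[(P1)] $|d(\phi_i(g)p,p)-d(gp_i,p_i)|\le2\epsilon_i$.
\item[(P2)] Given $r>0$ and a neighborhood $O$ of $e$ in $G$, for large $i$ we have $\phi_i(g)\phi_i(h)\phi_i(gh)^{-1}\in O$ for all $g,h\in G_i(p_i,r)$.
\item[(P3)] $\phi_i(\psi_i(h))\to h$ for each $h\in G$.
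\end{enumerate}
For (P1), put $x=p_i$ in \eqref{eq:equiv}. For (P2), the isometries $\phi_i(g)\phi_i(h)$ and $\phi_i(gh)$ stay in a compact set, and for large $i$ they differ by at most $3\epsilon_i$ on the $f_i$-image of a ball about $p_i$ of any fixed radius. The same comparison proves (P3).

\subsection{Limits along an ultrafilter}\label{sec:ultra}

These conventions apply only to Section~4. Fix a non-principal ultrafilter on $\mathbb N$. Limits in $i$ are taken along it, and ``almost all $i$'' means all $i$ in some member of it. Every sequence in a compact Hausdorff space then converges.

A sequence $g_i\in G_i$ is \emph{bounded} if, for some $r$, it lies in $G_i(p_i,r)$ for almost all $i$. In that case $\phi_i(g_i)$ has a limit $g\in G$ by (P1), and we write $g_i\to g$. By (P1)--(P3), taking the limit is a surjective homomorphism from the group of bounded sequences to $G$.

For compact $K\subseteq G$ put $K_i=\phi_i^{-1}(K)$. A sequence $g_i\in K_i$ is bounded and has its limit in $K$. Conversely, a bounded sequence with limit in the interior of $K$ lies in $K_i$ for almost all $i$. \emph{If $G_i$ is discrete, then $K_i$ is finite}, as a subset of the compact discrete set $G_i(p_i,1/\epsilon_i)$.

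We often obtain uniform statements by \emph{testing on sequences}. If every sequence $x_i\in Y_i$ has a given property for almost all $i$, then for almost all $i$ every element of $Y_i$ has it. Otherwise we could choose a sequence of counterexamples.

\subsection{Lie groups and their actions}

Besides covering space theory and the basic properties of $\exp$ and $\Ad$, we use the following facts. See \cite{HN} for the first two and \cite[Theorem II.6.2]{Bredon} for the third.
\begin{enumerate}
\item[(F1)] (Engel) A connected Lie group is nilpotent if $\ad u$ is nilpotent for every $u$ in its Lie algebra.
\item[(F2)] A connected nilpotent Lie group has a unique maximal compact subgroup. This subgroup is a torus, and its inclusion is a homotopy equivalence.
\item[(F3)] If a compact Lie group $K$ acts continuously on a Hausdorff space $Y$, then every path in $Y/K$ lifts to a path in $Y$.
\end{enumerate}

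\subsection{Cocycles on simply connected spaces}

\begin{lemma}\label{lem:cocycle}
Let $Z$ be a simply connected geodesic space, $\Lambda$ a group and $\delta>0$. Suppose that $c(x,y)\in\Lambda$ is defined for $d(x,y)<\delta$, and that $c(x,y)c(y,z)=c(x,z)$ whenever all three terms are defined. Then
\[
c(x_0,x_1)c(x_1,x_2)\cdots c(x_{m-1},x_m)=e
\]
for every chain $x_0,\dots,x_m=x_0$ with $d(x_{j-1},x_j)<\delta$.
\end{lemma}

\begin{proof}
The identity gives $c(x,x)=e$ and $c(y,x)=c(x,y)^{-1}$. Join consecutive points by minimizing geodesics. Inserting further points along these geodesics does not change the product. Fill the resulting loop with a continuous map of a disk. Triangulate the disk so that the $x_j$ come from boundary vertices and every triangle has an image of diameter less than $\delta$. The boundary edge path can be reduced to a point by pushing it across triangles and cancelling backtracks, and neither move changes the product.
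\end{proof}

\section{The orbit map and the fundamental group}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\pi\colon\widetilde X\to X$ be the universal cover, with the lifted length metric and deck group $\Pi$. Let $\widetilde G$ be the group of all lifts of elements of $G$. It acts by isometries, and $\Pi$ is the kernel of $\widetilde G\to G$.

A path $g_t$ in $G$ with $g_0=e$ lifts to a unique isotopy $\tilde g_t\in\widetilde G$ with $\tilde g_0=e$. Let $H$ be the set of all endpoints $\tilde g_1$ obtained in this way. Products, inverses and $\widetilde G$-conjugates of such isotopies are again of this form, so $H$ is a normal subgroup of $\widetilde G$. We will show that $\Pi\subseteq H$.

The diameter bound passes to the limit, so $X=G\cdot B_D(p)$. By compactness of this ball and semi-local simple connectedness, all sufficiently short loops in $X$ are null-homotopic. Hence there is $\delta\in(0,1)$ such that
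\begin{equation}\label{eq:gap}
d(\tau q,q)>10\delta\qquad\text{for all }q\in\widetilde X,\ \tau\in\Pi\setminus\{e\}.
\end{equation}
Let $\gamma$ be a loop at $p$, and choose $R>D$ with $\gamma\subseteq B_{R-1}(p)$. Since $G$ is a Lie group, $e$ has a path-connected neighborhood $O$ whose elements move every point of $B_{R+1}(p)$ by less than $\delta$.

\medskip
\noindent\emph{Step 1. If $h\in\widetilde G$ covers an element of $O$, and $d(hq,q)<6\delta$ for some $q$ over $B_{R+1}(p)$, then $h\in H$.}

Take a path $g_t$ in $O$ from $e$ to the image of $h$. The path $\tilde g_tq$ stays in the union of the open $\delta$-balls about the points of $\Pi q$. These balls are disjoint by \eqref{eq:gap}, so $d(\tilde g_1q,q)<\delta$. Thus $h^{-1}\tilde g_1\in\Pi$ moves $q$ by less than $7\delta$, and \eqref{eq:gap} gives $h=\tilde g_1$.

\medskip
\noindent\emph{Step 2. A cocycle on $X_i$ with values in $\widetilde G/H$.}

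Fix $i$ so large that $\epsilon=\epsilon_i<\delta/4$, that $1/\epsilon>2R+1$, and that (P2) holds for $O$ and $r=2R+1$. Write $f=f_i$ and $\phi=\phi_i$. For each $x\in X_i$ choose $g_x\in G_i$ with $g_xx\in B_R(p_i)$, \emph{taking $g_x=e$ if $x\in B_R(p_i)$}. Choose also a point $q_x\in\widetilde X$ over $f(g_xx)\in B_{R+1}(p)$.

If $d(x,y)<\delta$, then $g_xg_y^{-1}\in G_i(p_i,2R+1)$, and \eqref{eq:equiv} gives
\[
d\big(\phi(g_xg_y^{-1})f(g_yy),f(g_xx)\big)\le d\big(f(g_xy),f(g_xx)\big)+\epsilon<2\delta .
\]
Lifting a geodesic between these two points, we find a lift $c(x,y)\in\widetilde G$ of $\phi(g_xg_y^{-1})$ such that
\begin{equation}\label{eq:c}
d\big(c(x,y)q_y,q_x\big)<2\delta .
\end{equation}
By \eqref{eq:gap}, there is only one such lift.

Suppose that $x,y,z$ have pairwise distances less than $\delta$. The element $c(x,y)c(y,z)c(x,z)^{-1}$ covers an element of $O$ by (P2), and it moves $q_x$ by less than $6\delta$ by \eqref{eq:c}. By Step~1 it lies in $H$. So Lemma~\ref{lem:cocycle} applies to $c$ modulo $H$.

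\medskip
\noindent\emph{Step 3. Evaluation along $\gamma$.}

Let $\tilde\gamma$ be the lift of $\gamma$ starting at $q=q_{p_i}$. Choose $0=t_0<\dots<t_m=1$ with $d(\tilde\gamma(t_{j-1}),\tilde\gamma(t_j))<\epsilon$, and points $x_j\in X_i$ with $d(f(x_j),\gamma(t_j))\le\epsilon$ and $x_0=x_m=p_i$. Then $d(x_{j-1},x_j)<4\epsilon<\delta$. Also $x_j\in B_R(p_i)$, so $g_{x_j}=e$ and $q_{x_j}$ lies over $f(x_j)$.

Choose $\tau_j\in\Pi$ with $d(\tau_jq_{x_j},\tilde\gamma(t_j))\le\epsilon$. By \eqref{eq:gap}, $\tau_0=e$ and $\tau_mq=\tilde\gamma(1)$. The element $\tau_{j-1}^{-1}\tau_j$ is a lift of $\phi(e)=e$ that takes $q_{x_j}$ to within $3\epsilon$ of $q_{x_{j-1}}$. By uniqueness it equals $c(x_{j-1},x_j)$. Lemma~\ref{lem:cocycle} now gives
\[
\tau_m=c(x_0,x_1)\cdots c(x_{m-1},x_m)\in H .
\]
Thus $\tau_m=\tilde g_1$ for a path $g_t$ in $G_0$ starting at $e$. This path is a loop, because $\tau_m$ covers $e$. The paths $\tilde g_tq$ and $\tilde\gamma$ have the same endpoints in $\widetilde X$, so $\gamma$ is homotopic, relative to $p$, to the loop $t\mapsto g_tp$.
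\end{proof}

\section{Limits of discrete groups}

In this section the $G_i$ are discrete, $G$ is a Lie group with Lie algebra $\fg$, and the conventions of Section~\ref{sec:ultra} are in force.

Fix a norm on $\fg$ and a smooth map $F\colon G\to\fg$ that inverts $\exp$ near $e$. The derivative of $v\mapsto F(\exp(v)x)$ is the identity at $(v,x)=(0,e)$, so it is within $1/2$ of the identity nearby. After multiplying the norm by a large constant, we may therefore assume that $\exp$ is a diffeomorphism from $\{|v|<3\}$ onto an open set, and that $U=\exp\{|v|\le1\}$ satisfies
\begin{equation}\label{eq:F}
|F(\exp(v)x)-F(x)-v|\le|v|/2\qquad\text{for }|v|\le1,\ x\in UU .
\end{equation}
If $0<|v|\le1$, then some integer multiple of $v$ has norm in $(1,2]$. Hence $e$ is the only element whose positive powers all lie in $U$.

The finite sets $U_i=\phi_i^{-1}(U)$ satisfy
\begin{equation}\label{eq:doubling}
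|U_iU_i|\le C|U_i|\qquad\text{for almost all }i,
\end{equation}
with $C$ independent of $i$. Indeed, cover $UU$ by translates $y_1\operatorname{int}U,\dots,y_C\operatorname{int}U$ and choose $y_{j,i}\to y_j$. Testing on sequences gives $U_iU_i\subseteq\bigcup_jy_{j,i}U_i$.

\begin{definition}
A \emph{scale} is a sequence of positive integers $n_i\to\infty$. A sequence $h_i\in G_i$ has \emph{velocity} $v\in\fg$ at the scale $n_i$ if
\[
h_i^{m_i}\to\exp(tv)\qquad\text{whenever }m_i\in\mathbb Z\text{ and }m_i/n_i\to t\in\mathbb R .
\]
\end{definition}

In this case $h_i\to e$, and $h_i^{-1}$ has velocity $-v$. If $g_i\to g$, then $g_ih_ig_i^{-1}$ has velocity $\Ad(g)v$. At another scale $N_i$ with $N_i/n_i\to\lambda<\infty$, the velocity of $h_i$ is $\lambda v$.

\begin{lemma}\label{lem:exist}
Let $n_i$ be a scale. If $h_i,h_i^2,\dots,h_i^{n_i}\in U_i$ for almost all $i$, then $h_i$ has a velocity $v$ at this scale, and $|v|\le1$.
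\end{lemma}

\begin{proof}
Consider the group of integer sequences $(m_i)$ for which $t=\lim m_i/n_i$ is finite. For such a sequence, $h_i^{m_i}$ is a product of boundedly many elements of $U_i\cup U_i^{-1}$. So $(m_i)\mapsto\lim h_i^{m_i}$ is a well-defined homomorphism to $G$. The sequences with $t=0$ map to a subgroup contained in $U$, which is trivial. The homomorphism therefore descends to $\theta\colon\mathbb R\to G$, and $\theta([-1,1])\subseteq U$.

Any cluster value of $\theta(t)$ as $t\to0$ has all its powers in $U$, so it equals $e$. Since $U$ is compact, $\theta$ is continuous. Thus $\theta(t)=\exp(tv)$ for some $v$, and $\theta([0,1])\subseteq U$ forces $|v|\le1$.
\end{proof}

\begin{lemma}\label{lem:add}
If $a_i$ and $b_i$ have velocities $v$ and $w$ at the scale $n_i$, then $a_ib_i$ has velocity $v+w$ at that scale.
\end{lemma}

\begin{proof}
Let $S_i=\{e,a_i,b_i,a_ib_i\}$, and let $N_i\le n_i$ be the largest integer such that the product set $S_i^{N_i}$ lies in $U_i$. Words of any fixed length in $a_i,b_i$ converge to $e$, so $N_i\to\infty$. Put $\lambda=\lim N_i/n_i\in[0,1]$. At the scale $N_i$, the sequences $a_i$ and $b_i$ have velocities $\lambda v$ and $\lambda w$, and $a_ib_i$ has some velocity $z$ by Lemma~\ref{lem:exist}. It suffices to prove that $z=\lambda(v+w)$ and $\lambda>0$.

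\medskip
\noindent\emph{Step 1. Averaging $F$.}

The sets $U_i\subseteq S_iU_i\subseteq\dots\subseteq S_i^{N_i}U_i$ all lie in $U_iU_i$. By \eqref{eq:doubling} and the pigeonhole principle, some $E_i=S_i^mU_i$ with $0\le m<N_i$ satisfies
\begin{equation}\label{eq:folner}
|S_iE_i\setminus E_i|\le C|E_i|/N_i .
\end{equation}
Let $\mu_i$ be the uniform probability measure on $E_i$. The measures $(\phi_i)_*\mu_i$ have a weak-$*$ limit $\mu$, which is a probability measure on $UU$. Define
\[
\Phi_i(g)=\int F(\phi_i(gx))\,d\mu_i(x),\qquad
\Phi(g)=\int F(gx)\,d\mu(x).
\]
For each $r$, the map $\Phi_i$ is defined on $G_i(p_i,r)$ for almost all $i$. If $g_i\to g$, then testing on sequences gives
\begin{equation}\label{eq:unif}
\max_{x\in U_iU_i}\big|F(\phi_i(g_ix))-F(g\phi_i(x))\big|\to0,
\end{equation}
so $\Phi_i(g_i)\to\Phi(g)$. The map $\Phi\colon G\to\fg$ is smooth, and integrating \eqref{eq:F} gives
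\begin{equation}\label{eq:inj}
|\Phi(\exp u)-\Phi(e)|\ge|u|/2\qquad\text{for }|u|\le1 .
\end{equation}
In particular $d\Phi_e$ is injective.

\medskip
\noindent\emph{Step 2. If $s_i\in S_i$ has velocity $u$ at the scale $N_i$, and $g_i\to g$, then}
\begin{equation}\label{eq:deriv}
N_i\big(\Phi_i(g_is_i)-\Phi_i(g_i)\big)\to\frac{d}{dt}\Big|_{t=0}\Phi(g\exp(tu)).
\end{equation}

Let $s_i\mu_i$ be the uniform probability measure on $s_iE_i$. The signed measures $N_i(s_i\mu_i-\mu_i)$ are supported in $U_iU_i$, and have total variation at most $2C$ by \eqref{eq:folner}. So their images under $\phi_i$ have a weak-$*$ limit $\nu$. By \eqref{eq:unif}, for every $g$ and every sequence $g_i\to g$, the left side of \eqref{eq:deriv} tends to
\[
\Psi(g)=\int F(gx)\,d\nu(x),
\]
which is a continuous function of $g$.

To identify $\Psi$, fix $t>0$. The preceding limit applies to $g_is_i^{j_i}$ for any integers $0\le j_i<\lfloor tN_i\rfloor$. Testing on sequences, we get
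\[
N_i\big(\Phi_i(g_is_i^{j+1})-\Phi_i(g_is_i^{j})\big)-\Psi\big(g\exp(ju/N_i)\big)\to0
\]
uniformly in $0\le j<\lfloor tN_i\rfloor$. Sum over $j$ and divide by $N_i$. The first terms telescope and the second form a Riemann sum, so in the limit
\[
\Phi(g\exp(tu))-\Phi(g)=\int_0^t\Psi(g\exp(ru))\,dr .
\]
Differentiating at $t=0$ proves \eqref{eq:deriv}.

\medskip
\noindent\emph{Step 3. Conclusion.}

Multiply the identity
\[
\Phi_i(a_ib_i)-\Phi_i(e)=\big(\Phi_i(a_i)-\Phi_i(e)\big)+\big(\Phi_i(a_ib_i)-\Phi_i(a_i)\big)
\]
by $N_i$ and apply \eqref{eq:deriv} to each difference. Since $a_i\to e$, we obtain $d\Phi_e(z)=d\Phi_e(\lambda v)+d\Phi_e(\lambda w)$. Hence $z=\lambda(v+w)$.

Suppose that $\lambda=0$. Then all four sequences $e,a_i,b_i,a_ib_i$ have velocity $0$ at the scale $N_i$. By \eqref{eq:deriv} and testing on sequences,
\[
\eta_i:=\max_{g\in U_i,\ s\in S_i}N_i\,|\Phi_i(gs)-\Phi_i(g)|\to0 .
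\]
Also $N_i<n_i$ for almost all $i$, so by maximality some product $x_i$ of $N_i+1$ elements of $S_i$ is not in $U_i$. Its limit $x$ is not $e$. On the other hand, all proper initial subproducts of $x_i$ lie in $U_i$, and the last factor tends to $e$. Thus $x\in U$, and
\[
|\Phi_i(x_i)-\Phi_i(e)|\le(N_i+1)\eta_i/N_i\to0 .
\]
So $\Phi(x)=\Phi(e)$ with $x\in U\setminus\{e\}$, contradicting \eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We may assume that $\ell=\dim G\ge1$. It suffices to show that
\[
A:=(\Ad(g)-I)^{\ell}=0\qquad\text{whenever }\|\Ad(g)-I\|<1 .
\]
Indeed, for each $u\in\fg$ the operator $e^{t\ad u}$ is then unipotent for all small $t$. So $\ad u$ has no non-zero eigenvalue, and (F1) applies.

Suppose that $A\ne0$ for such a $g$. Since $\ell=\dim\fg$, we have $\ker A^2=\ker A$, so $A$ is injective on $A\fg$. Also $\|A\|<1$. Hence the non-empty compact set $\Sigma=\{w\in A\fg:|w|=2/3\}$ lies in the open set
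\[
\Omega=\{v\in\fg:\ 1/2<|v|<1,\ \ 0<|Av|<2/3\}.
\]
Choose a compact neighborhood $V\subseteq\exp\Omega$ of $\exp\Sigma$, and let $V_i=\phi_i^{-1}(V)$. Call an integer $n\ge1$ \emph{$i$-admissible} if some $h\in G_i$ satisfies
\begin{equation}\label{eq:adm}
h,h^2,\dots,h^n\in U_i\qquad\text{and}\qquad h^n\in V_i .
\end{equation}

No element of $V$ has its square in $U$. So, for almost all $i$, no element of $V_i$ has its square in $U_i$. For these $i$, the powers listed in \eqref{eq:adm} are distinct: otherwise they would exhaust the group $\langle h\rangle$, giving $h^{2n}\in U_i$. Thus $i$-admissible integers are at most $|U_i|<\infty$. Moreover, each fixed $n$ is $i$-admissible for almost all $i$, as we see by approximating $\exp(w/n)$ with $w\in\Sigma$. Consequently, for almost all $i$ there is a \emph{largest} $i$-admissible integer $n_i$, and $n_i\to\infty$.

Let $h_i$ satisfy \eqref{eq:adm} with $n=n_i$. By Lemma~\ref{lem:exist}, it has a velocity $v$ at the scale $n_i$, with $|v|\le1$. Since $\exp v=\lim h_i^{n_i}\in V$, we have $v\in\Omega$. Choose $g_i\to g$. By Lemma~\ref{lem:add}, the commutator $(g_ih_ig_i^{-1})h_i^{-1}$ has velocity $(\Ad(g)-I)v$. Taking the commutator with $g_i$ a total of $\ell$ times, we obtain a sequence $c_i$ with velocity $Av$ at the scale $n_i$.

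Since $0<|Av|<2/3$, there is $t>1$ with $tAv\in\Sigma$. Put $m_i=\lfloor tn_i\rfloor$. Then $c_i^{m_i}\to\exp(tAv)\in\operatorname{int}V$. For any $1\le j_i\le m_i$, the limit of $c_i^{j_i}$ lies in $\exp([0,t]Av)\subseteq\operatorname{int}U$. Testing on sequences shows that $m_i$ is $i$-admissible for almost all $i$. But $m_i>n_i$ for almost all $i$, contradicting the choice of $n_i$.
\end{proof}

\section{The action of the maximal torus}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem~\ref{thm:nil}.

By (F2), the inclusion $T^k\subseteq G_0$ induces an isomorphism of fundamental groups. Discrete subgroups are closed, so Theorem~\ref{thm:orbit} applies, and the orbit map induces a surjection
\[
\mathbb Z^k=\pi_1(T^k,e)\longrightarrow\pi_1(X,p).
\]
Thus every loop at $p$ is homotopic to a loop in $T^k\cdot p$. This proves (3), with $y=p$ and $\alpha$ constant.

For (2), let $\bar\gamma$ be a loop in the path-connected space $X/T^k$, based at the image of $p$. By (F3) it lifts to a path in $X$, which we translate by an element of $T^k$ so that it starts at $p$. The lift ends in the path-connected orbit $T^k\cdot p$, so we can close it up inside this orbit. The resulting loop projects to a loop homotopic to $\bar\gamma$. It is also homotopic to a loop in $T^k\cdot p$, whose projection is constant. Hence $\bar\gamma$ is null-homotopic.
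\end{proof}

\begin{thebibliography}{99}

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{CN} T.~H. Colding and A.~Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. \textbf{176} (2012), 1173--1229.

\bibitem{DG} L.~van den Dries and I.~Goldbring, \emph{Hilbert's 5th problem}, Enseign. Math. \textbf{61} (2015), 3--43.

\bibitem{FY} K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992), 253--333.

\bibitem{Gleason} A.~M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. \textbf{56} (1952), 193--212.

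\bibitem{HN} J.~Hilgert and K.-H. Neeb, \emph{Structure and Geometry of Lie Groups}, Springer, 2012.

\bibitem{Hirschfeld} J.~Hirschfeld, \emph{The nonstandard treatment of Hilbert's fifth problem}, Trans. Amer. Math. Soc. \textbf{321} (1990), 379--400.

\bibitem{Macbeath} A.~M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. \textbf{79} (1964), 473--488.

\bibitem{SZ} J.~Santos-Rodr\'iguez and S.~Zamora, \emph{On fundamental groups of RCD spaces}, arXiv:2210.07275.

\bibitem{SW} C.~Sormani and G.~Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3585--3602.

\bibitem{Turing} A.~M. Turing, \emph{Finite approximations to Lie groups}, Ann. of Math. \textbf{39} (1938), 105--111.

\bibitem{Wang} J.~Wang, \emph{On the limit of simply connected manifolds with discrete isometric cocompact group actions}, arXiv:2307.07658.

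\bibitem{WangSLSC} J.~Wang, \emph{Ricci limit spaces are semi-locally simply connected}, J. Differential Geom. \textbf{128} (2024).

\bibitem{Yamabe} H.~Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. \textbf{58} (1953), 351--365.

\bibitem{Zamora} S.~Zamora, \emph{Limits of almost homogeneous spaces and their fundamental groups}, arXiv:2007.01985.

\bibitem{Zamora26} S.~Zamora, \emph{Convergence of symmetries: nilpotency, dimension, and perfectness}, arXiv:2608.30990.

\end{thebibliography}

\end{document}
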